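\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fits}{\rightsquigarrow}

\title{Large deviations from cyclic-conditional freeness in the Vortex model}
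\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Vortex model of C\'ebron and Gilliers, deterministic $N\times N$ matrices are rotated by Haar unitaries that fix one vector. The rotated matrices are asymptotically conditionally free, and the first correction to their trace obeys cyclic-conditional freeness. We let the unitaries fix a subspace of any dimension $d=o(N)$, and we determine the exact exponential cost of violating either rule. The compressions to the fixed subspace deviate at speed $Nd$. The rate function is an explicit series of logarithms of Fuglede--Kadison determinants, and it vanishes only at the conditionally free product. When $d\to\infty$, the correction to the trace deviates at speed $d^2$, with an explicit quadratic rate function. The first result is new already for $d=1$. It allows arbitrary bounded matrices, with any number of outliers.
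\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article sharpens the two limit theorems proved in \cite{CG} for the Vortex model. We replace each of them by a large deviation principle with an explicit rate function, and we extend both from a fixed vector to a fixed subspace of sublinear dimension.

\subsection{Background}

Bounded matrices rotated by independent Haar unitaries are asymptotically free for the normalized trace \cite{Voi}. C\'ebron, Dahlqvist and Gabriel \cite{CDG} showed that their behaviour in a vector state is described by conditional freeness, or c-freeness \cite{BLS}. In that model the vector state of a rotated matrix cannot differ from its trace in the limit. C\'ebron and Gilliers \cite{CG} removed this restriction by conditioning the unitary to fix the vector $v_N$. Let $Y_1,\dots,Y_\ell$ be polynomials taken alternately in the two families of matrices and centered for the trace. Their main results \cite[Sections 4.1 and 4.2]{CG} are
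\begin{align}
\langle v_N,Y_1\cdots Y_\ell v_N\rangle&=\textstyle\prod_j\langle v_N,Y_jv_N\rangle+o(1)\quad\text{almost surely},\label{eq:CG1}\\
\E\,\Tr(Y_1\cdots Y_\ell)&=\textstyle\prod_j\langle v_N,Y_jv_N\rangle+o(1),\label{eq:CG2}
\end{align}
where in \eqref{eq:CG2} the word must alternate cyclically. The second rule defines cyclic-conditional freeness. They bound the probability of a deviation from \eqref{eq:CG1} by $e^{-c\sqrt N}$, and they show that the fluctuations in \eqref{eq:CG2} are Gaussian. The cumulants of the new independence were developed in \cite{ACG}, and matrix models for mixtures of independences appear in \cite{GJ}. Concentration of measure gives better tail bounds than $e^{-c\sqrt N}$, but it does not identify the exponent.

Exact exponents for vector states are known in other settings. For the spectral measure of one matrix from a classical ensemble, they are given by sum rules of Szeg\H{o} type \cite{KN,GNR}. The work closest to ours is that of Austin. In \cite{Au1} he shows that the volume of the set of vectors with a prescribed state, in a deterministic representation, is governed by a Fuglede--Kadison determinant. In \cite{Au2} he proves a large deviation principle at speed $N$ for the state of a fixed number of vectors under independent Haar unitaries, with no deterministic matrices. For largest eigenvalues, see \cite{GM,GHR} and again \cite{Au2}. Spherical integrals of sublinear rank are computed in \cite{HK}.

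We take two ideas from Austin: revealing a random representation a few vectors at a time, and measuring volumes of vectors by determinants. Here they are combined for free products of arbitrary algebras, with conditioned unitaries and a growing number of vectors.

\subsection{The Vortex model}

Fix separable unital $C^*$-algebras $\A_1,\dots,\A_m$, with $m\ge2$, and let $\A$ be their full unital free product. For each $N$ we are given unital representations $\pi_{i,N}:\A_i\to\M_N(\C)$ and an isometry $v_N:\C^d\to\C^N$, where $d=d_N$. This covers all countable families of matrices bounded in operator norm uniformly in $N$: take for $\A_i$ the universal $C^*$-algebra on generators with these bounds.

Let $U_1,\dots,U_m$ be independent and Haar distributed on
\[
G_N=\{U\in U(N):Uv_N=v_N\}.
\]
Define a random representation $\rho_N$ of $\A$ and its compression by
\[
\rho_N(a)=U_i\pi_{i,N}(a)U_i^*\quad(a\in\A_i),\qquad \Phi_N(x)=v_N^*\rho_N(x)v_N\in\M_d(\C)\quad(x\in\A).
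\]
For $m=2$ and $d=1$ this is the model of \cite{CG}, since rotating both families amounts to rotating one. Throughout, we assume only that
\begin{equation}\label{eq:standing}
1\le d_N=o(N),\qquad \tr_N\circ\pi_{i,N}\to\tau_i\ \text{ pointwise.}
\end{equation}
The second condition always holds along a subsequence.

\subsection{Main results}

Let $\mu_N$ be the joint non-commutative distribution of the matrices $(\Phi_N(x))_{x\in\A}$ for the trace $\tr_d$. When $d=1$, it is simply the vector state of \eqref{eq:CG1}.

\begin{enumerate}
\item For every distribution $\mu$ that the model can approach at all,
\[
\PP(\mu_N\approx\mu)=e^{-Nd\,(I(\mu)+o(1))},\qquad I(\mu)=-\sum_{j\ge1}\ \sum_{i\ne c_j}(\tau_i\otimes\tr)(\log h_{ij})
\]
(Theorem \ref{th:main}). The densities $h_{ij}$ and the colours $c_j$ are read off a Gram--Schmidt procedure in the Stinespring dilation of $\mu$. A full large deviation principle follows whenever the supports of $\mu_N$ converge. This is always so along subsequences. For $d=1$ it holds as soon as the extreme singular values of the deterministic data converge (Proposition \ref{prop:vector}).

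\item The only zero of the rate function is the c-free product. Hence \eqref{eq:CG1} holds for all $d=o(N)$, in operator-valued form, outside an event of probability $e^{-cNd}$ (Corollary \ref{cor:cfree}).

\item The rule \eqref{eq:CG2} extends to all $d=o(N)$, once the trace is divided by $d$. If $d\to\infty$, the error $\eta_N$ in this rule satisfies a large deviation principle at speed $d^2$, with rate function
\[
S(\eta)=\sum_{\ell\ge2}\frac{\|\eta\|_\ell^2}{2\ell}
\]
(Theorem \ref{th:cyclic}). Here $\|\eta\|_\ell$ is a Hilbert norm on words of length $\ell$.
\end{enumerate}

The condition $d=o(N)$ is sharp, in that c-freeness fails when $d/N$ has a limit in $(0,1)$ (Example \ref{ex:corner}). We make no claim about large deviations in that regime.

\subsection{Notations}
\begin{itemize}
\item $\Tr$ is the trace and $\tr_n=\Tr/n$. For a matrix $X$ with $d$ columns, $\|X\|_1=\tr_d|X|$ and $\|X\|_2^2=\tr_d(X^*X)$. The operator norm is $\|X\|$.
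\item Inner products are linear in the second variable, $[\,\cdot\,]$ is the closed linear span, and $\odot$ is the algebraic tensor product.
\item $\tau=\tau_1*\dots*\tau_m$ is the free product trace on $\A$.
\item Events $E_N$, defined for infinitely many $N$, have \emph{exponent at most $c$} if $\PP(E_N)\ge e^{-Nd(c+o(1))}$.
\item A limit holds \emph{on $E_N$} if it is uniform over $E_N$. Equivalently, it holds for every choice of one outcome in each $E_N$.
\item Letting a parameter vary \emph{slowly} with $N$ refers to the usual diagonal argument.
\end{itemize}

\subsection{Organization of this paper}
Section \ref{sec:prelim} collects facts on operator-valued distributions and their matrix approximations. Section \ref{sec:rate} defines the rate function and relates it to c-freeness. Section \ref{sec:ldp} contains the large deviation theorems and their proofs.

\section{Preliminaries}\label{sec:prelim}

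\subsection{Operator-valued distributions}

Consider a von Neumann algebra $\Nn$ with a faithful normal tracial state $\tr$, and a unital completely positive map $\Phi:\A\to\Nn$ whose range generates $\Nn$. The \emph{law} of $\Phi$ is
\[
\mu(x_1,\dots,x_n)=\tr\big(\Phi(x_1)\cdots\Phi(x_n)\big),\qquad n\ge1,\ x_j\in\A.
\]
It determines $(\Nn,\tr,\Phi)$ up to isomorphism. The set $\mathfrak M$ of all laws is compact and metrizable for pointwise convergence. Indeed, $\A$ is separable, laws are equicontinuous, and a limit of laws is realized in a tracial ultraproduct. The law $\mu_N$ of $\Phi_N$ is a random point of $\mathfrak M$.

Following Boca \cite{Bo}, we call $\Phi$ \emph{c-free} with respect to $(\tau_i)$ if
\begin{equation}\label{eq:cfree}
\Phi(a_1\cdots a_\ell)=\Phi(a_1)\cdots\Phi(a_\ell)\quad\text{whenever } a_j\in\ker\tau_{i_j}\text{ and } i_j\neq i_{j+1}\text{ for all }j.
\end{equation}
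Such a map is determined by its restrictions to the algebras $\A_i$, and is called their \emph{c-free product}.

Let $H$ be the Stinespring bimodule of $\Phi$ \cite{Pa}. It is the Hilbert space obtained from $\A\odot\Nn$ with the form
\[
\langle x\otimes b,x'\otimes b'\rangle=\tr(b^*\Phi(x^*x')b').
\]
The algebra $\A$ acts on the left and $\Nn$ acts on the right. We write $v=1\otimes1$.

A vector $\xi\in H$ is \emph{bounded} if $\|\xi b\|\le C\|b\|_2$ for all $b\in\Nn$. For bounded $\xi,\xi'$ there is a unique element $\xi^*\xi'\in\Nn$ with $\langle\xi b,\xi'b'\rangle=\tr(b^*(\xi^*\xi')b')$. For instance, $v^*xv=\Phi(x)$. Bounded vectors are stable under both actions, and under every operator that commutes with the right action.

A \emph{frame} is a bounded vector $e$ such that $p=e^*e$ is a projection. Then $e=ep$, and the projection onto $[e\Nn]$ sends a bounded vector $\xi$ to $e(e^*\xi)$. Two frames $e,e'$ are \emph{orthogonal} if $e^*e'=0$. When $\Nn=\C$, the space $H$ is the GNS space, and a nonzero frame is a unit vector.

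\subsection{Matrix approximations}\label{sec:approx}

Fix deterministic unital completely positive maps $\Psi_N:\A\to\M_d(\C)$ whose laws converge to the law of $\Phi$. Consider the algebra of norm-bounded sequences of $d\times d$ matrices, modulo those tending to $0$ in $\|\cdot\|_2$. By Kaplansky's density theorem, $\Phi(x)\mapsto(\Psi_N(x))_N$ extends to a $*$-homomorphism $b\mapsto(b^N)_N$ from $\Nn$ into this algebra, with $\tr_d(b^N)\to\tr(b)$. We choose self-adjoint representatives for self-adjoint elements, and projections for projections.

Let $\mathcal B$ be $\A$ or one of the $\A_i$, and let $\sigma_N$ be representations of $\mathcal B$ on $\C^N$. Let $X=(X_\alpha)$ be a countable family of bounded vectors in a $\mathcal B$--$\Nn$ bimodule, and let $X^N_\alpha$ be $N\times d$ matrices. We write $X^N\fits X$ \emph{for} $\sigma_N$ if
\[
\big\|(X^N_\alpha)^*\sigma_N(a)X^N_\beta-(X_\alpha^*aX_\beta)^N\big\|_1\to0\qquad\text{for all }\alpha,\beta\text{ and }a\in\mathcal B .
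\]

Given a projection $p\in\Nn$, a subspace $F\subset\C^N$ of dimension $O(d)$ and an $N\times d$ matrix $Y$, let $\mathrm{pol}_F(Y)$ be the polar part of $(1-P_F)Yp^N$. If necessary, we extend it in a Borel way to a partial isometry with initial projection $p^N$ and range orthogonal to $F$.

\begin{lemma}\label{lem:types}
Suppose that $X^N\fits X$ for $\sigma_N$.
\begin{enumerate}
\item[(a)] The convergence persists if each $X^N_\alpha$ is changed by $o(1)$ in $\|\cdot\|_2$.
\item[(b)] If $\xi=\sum_l a_lX_{\alpha_l}b_l$ is a finite sum and $\xi^N=\sum_l\sigma_N(a_l)X^N_{\alpha_l}b_l^N$, then $(X^N,\xi^N)\fits(X,\xi)$. The same holds for any bounded $\xi\in[\mathcal BX\Nn]$, with $\xi^N$ a finite sum whose coefficients depend on $N$. If $X^N$ is random and $X^N\fits X$ on $E_N$, these coefficients can be taken deterministic.
\item[(c)] Suppose that $(f_0,\dots,f_{j-1},Y)\fits(e_0,\dots,e_{j-1},e)$, where the limits are orthogonal frames and the $f_l$ are partial isometries with orthogonal ranges. Let $F$ be the sum of these ranges and $p=e^*e$. Then $\|Y-\mathrm{pol}_F(Y)\|_2\to0$.
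\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\|X^*X'\|_1\le\|X\|_2\|X'\|_2$. Part (b) is immediate for finite sums. In general, approximate $\xi$ by finite sums, use the same inequality in $\Nn$, and let the approximation improve slowly.

For (c), the Powers--St\o rmer inequality gives $\||Y|-p^N\|_2^2\le\|Y^*Y-p^N\|_1\to0$. So $Y$ is at distance $o(1)$ from a contraction $Y'=Y'p^N$. The contractions $f_l^*Y'$ tend to $0$ in $\|\cdot\|_1$, hence in $\|\cdot\|_2$. Thus $Y''=(1-P_F)Yp^N$ equals $Y+o(1)$. Finally $\|Y''-\mathrm{pol}_F(Y)\|_2=\||Y''|-p^N\|_2$, which tends to $0$ by the same inequality.
\end{proof}

\begin{lemma}\label{lem:closing}
Let $e_0=v,e_1,e_2,\dots$ be orthogonal frames with $H=\bigoplus_j[e_j\Nn]$. Let $\sigma_N$ be representations of $\A$. Let $e_0^N=v_N$, and let $e_j^N$ satisfy $v_N^*e^N_j=0$ for $j\ge1$. If $(e_j^N)_j\fits(e_j)_j$ for each restriction $\sigma_N|_{\A_i}$, then
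\[
\|v_N^*\sigma_N(x)v_N-\Psi_N(x)\|_2\to0\qquad\text{for all }x\in\A.
\]
\end{lemma}

\begin{proof}
Fix a free ultrafilter. Let $\sigma$ be the action of $\A$ on the Hilbert ultraproduct of the spaces of $N\times d$ matrices, normed by $\|\cdot\|_2$. The map $T:\sum_je_jb_j\mapsto(\sum_je_j^Nb_j^N)_N$ extends to an isometry on $H$, and $T^*\sigma(a)T=a$ for $a\in\A_i$. Applying this to $a$ and to $a^*a$ gives $\|\sigma(a)T\xi-Ta\xi\|^2=0$. So $T$ intertwines each $\A_i$, and therefore $\A$.

Left multiplication by $v_N^*$ is a contraction. It sends $T\xi$ to $((v^*\xi)^N)_N$ when $\xi$ is a finite sum as above, hence for every bounded $\xi$. Taking $\xi=xv$ proves the claim along the ultrafilter, which was arbitrary.
\end{proof}

\subsection{Freeness and concentration}

We use two standard facts. First, consider an alternating product of uniformly bounded traceless matrices, rotated by independent Haar unitaries of $U(N)$. Its expected normalized trace is $O(N^{-2})$ \cite{Co}. Second, an $L$-Lipschitz real function $F$ on $U(n)^m$, for the Hilbert--Schmidt metric, satisfies $\PP(|F-\E F|\ge u)\le2e^{-cnu^2/L^2}$ with an absolute constant $c$ \cite[Corollary 17]{MM}.

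For $a\in\A_i$ we set $Y(a)=\rho_N(a)-\tr_N(\pi_{i,N}(a))$.

\begin{lemma}\label{lem:conc}
For each nonempty alternating word $a_1,\dots,a_\ell$ there is $C$ such that, for large $N$ and all $u\geq 0$,
\[
\PP\big(|\Tr(Y(a_1)\cdots Y(a_\ell))|\ge Cd+u\big)\le4e^{-u^2/C}.
\]
For $x\in\A$ and $\varepsilon>0$ there is $c>0$ with $\PP(|\tr_N\rho_N(x)-\tau(x)|\ge\varepsilon)\le e^{-cN^2}$ for large $N$.
\end{lemma}

\begin{proof}
Let $\tilde U$ be Haar distributed on $U(N)$. Choose a unitary $R$, as a Borel function of $\tilde Uv_N$, with $Rv_N=\tilde Uv_N$ and $\operatorname{rank}(R-1)\le2d$. Then $R^*\tilde U$ is Haar distributed on $G_N$, and it differs from $\tilde U$ by a matrix of rank at most $2d$. By the first fact, the trace in the statement has expectation $O(d)$, and $\E\,\tr_N\rho_N(x)\to\tau(x)$. The trace of a word is $O(\sqrt N)$-Lipschitz on $G_N^m\cong U(N-d)^m$. The second fact concludes the proof, after approximating $x$ in norm by a polynomial.
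\end{proof}

\section{The rate function}\label{sec:rate}

\subsection{Definition}

Fix a law $\mu$, with its map $\Phi:\A\to\Nn$ and its bimodule $H$.

\begin{definition}
An \emph{exploration} of $\mu$ is a sequence of orthogonal frames $e_0=v,e_1,e_2,\dots$, possibly zero, with \emph{colours} $c_j\in\{1,\dots,m\}$ for $j\ge1$, such that:
\begin{enumerate}
\item each $e_j$ with $j\geq1$ is a finite sum of vectors $ae_lb$ with $a\in\A_{c_j}$, $l<j$ and $b\in\Nn$;
\item the spaces $K_j=\bigoplus_{l\le j}[e_l\Nn]$ have dense union in $H$.
\end{enumerate}
We write $p_j=e_j^*e_j$.
\end{definition}

Explorations exist. Given $a\in\A_i$, $l<j$ and $n\ge1$, let $\xi$ be the component of $ae_l$ orthogonal to $K_{j-1}$. Set $e_j=\xi\,g(|\xi|)$ with $g(t)=t^{-1}1_{t>1/n}$, and $c_j=i$. Then $ae_l$ is within $1/n$ of $K_j$. Run through all $i,l,n$ and all $a$ in a countable dense subset of $\A_i$. The closure of $\bigcup K_j$ is then a sub-bimodule containing $v$, so it is $H$. For $\Nn=\C$ one may simply use the Gram--Schmidt procedure.

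The algebra $\mathcal C_i=\A_i\otimes_{\max}\Nn^\op$ acts on $H$ and carries the trace $\theta_i=\tau_i\otimes\tr$. Let $\mathcal R_i$ be the von Neumann algebra generated by $\mathcal C_i$ in the GNS representation of $\theta_i$. Let $z_i$ be the central projection of $\mathcal C_i^{**}$ with $z_i\mathcal C_i^{**}=\mathcal R_i$. It acts on $H$, commutes with $\mathcal C_i$, and preserves every closed $\mathcal C_i$-invariant subspace.

\begin{definition}
For $j\ge1$ and $i\ne c_j$, let $r_{ij}$ be the component of $e_j$ orthogonal to $[\A_iK_{j-1}]$. Let $h_{ij}\in L^1(\mathcal R_i)_+$ be the density of the absolutely continuous part of its state:
\[
\langle r_{ij},z_iT\,r_{ij}\rangle=\theta_i(h_{ij}T),\qquad T\in\mathcal C_i.
\]
Since $r_{ij}=r_{ij}p_j$, this density lives in the corner cut by $1\otimes p_j$. Taking the logarithm in that corner, put
\[
J_{ij}=-\theta_i(\log h_{ij}).
\]
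The \emph{cost} of the exploration is $\sum_{j\ge1}\sum_{i\ne c_j}J_{ij}$.
\end{definition}

We have $\theta_i(h_{ij})\le\|r_{ij}\|^2\le\tr(p_j)$. The inequality $\log t\le t-1$ therefore gives $J_{ij}\in[0,\infty]$.

The next lemma is a form of the variational principle for Fuglede--Kadison determinants; compare \cite{Au1}. We drop the indices $i,j$ from $r,h,J,p,z,\theta$. A \emph{test element} is a self-adjoint $k\in\A_i\odot(p\Nn p)^\op$. Functions of $k$ are computed in the corner with unit $1\otimes p$.

\begin{lemma}\label{lem:szego}
We have
\[
J\le\sup_k\big\{\theta(k)+\tr(p)-\langle r,e^kr\rangle\big\},
\]
where $k$ runs over test elements. If $J<\infty$ and $\varepsilon>0$, there is a test element with $\|e^k-h\|_1\le\varepsilon$ and $\theta(k)\ge-J-\varepsilon$.
\end{lemma}

\begin{proof}
By Kaplansky's theorem, every self-adjoint element of the corner of $\mathcal C_i^{**}$ is a bounded $\sigma$-strong limit of test elements. The exponential is continuous for such limits. So we may use these more general elements in both claims.

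Let $h_L=\max(1/L,\min(h,L))$ in the corner. As $L\to\infty$, we have $h_L\to h$ in $L^1$ and $\theta(\log h_L)\to-J$. The choice $k=z\log h_L$ proves the second claim. For the first, take $k=-z\log h_L-L(1-z)(1\otimes p)$. Then $\theta(k)\to J$, and
\[
\langle r,e^kr\rangle\le\theta(hh_L^{-1})+e^{-L}\le\tr(p)+L^{-1}+e^{-L}.\qedhere
\]
\end{proof}

\subsection{Link with conditional freeness}

\begin{proposition}\label{prop:zero}
If an exploration of $\mu$ has cost $0$, then $\Phi$ is c-free with respect to $(\tau_i)$.
\end{proposition}

\begin{proof}
Let $i\neq c_j$. The equality $J_{ij}=0$ forces $h_{ij}=1\otimes p_j$. Then $\|z_ir_{ij}\|=\|e_j\|$, so $e_j=z_ir_{ij}$. This means that, for $a\in\A_i$,
\[
e_j^*ae_j=\tau_i(a)p_j,\qquad e_j^*ae_l=e_l^*ae_j=0\quad(l<j).
\]
Let $H^i$ be the sum of the spaces $[e_j\Nn]$ with $j\ge1$ and $c_j=i$. For $a\in\ker\tau_i$, these identities give $av\in v\Phi(a)+H^i$, and $aH^{i'}\subset H^i$ for $i'\ne i$. By induction on $\ell$, a word as in \eqref{eq:cfree} satisfies
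\[
a_1\cdots a_\ell v\in v\Phi(a_1)\cdots\Phi(a_\ell)+H^{i_1}.
\]
Projecting onto $[v\Nn]$ gives \eqref{eq:cfree}.
\end{proof}

\begin{example}[Two symmetries]
Let $d=1$, and let $\A_1,\A_2$ be generated by self-adjoint unitaries $A,B$ of trace $0$. Suppose that $Av=v$ and $Bv\ne\pm v$. Orthonormalize $v,Bv,ABv,\dots$ Let $C_j$ be the symmetry that was not used to create $e_j$, and let $\alpha_j=\langle e_j,C_je_j\rangle$. The space $K_{j-1}$ is invariant under $C_j$. So the residual is $e_j$ itself, and its density takes the values $1\pm\alpha_j$. The cost is
\[
-\tfrac12\sum_j\log(1-\alpha_j^2),
\]
the Szeg\H{o}--Verblunsky sum familiar from \cite{KN}.
\end{example}

\begin{example}[Optimality of the speed and of the range]\label{ex:corner}
Let $T_N:\C^d\to\C^N$ be an isometry with $v_N^*T_N=0$. Represent self-adjoint generators $A\in\A_1$ and $B\in\A_2$ by the same matrix $T_Nv_N^*+v_NT_N^*$. Both limiting traces are evaluation at $0$, and $\Phi_N(A)=\Phi_N(B)=0$. So c-freeness predicts that $Z_N=\Phi_N(AB)$ is small.

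Consider a limit law in which $Z=\Phi(AB)$ has norm less than $1$. An exploration is given by
\[
e_1=Av,\qquad e_2=(Bv-e_1Z)(1-Z^*Z)^{-1/2}.
\]
The residual $e_1-BvZ^*$ is killed by $B$, and $e_2$ is killed by $A$. The cost is therefore $-\tr\log(1-ZZ^*)$, which is finite and positive for $Z\ne0$. This agrees with the fact that $Z_N$ is a $d\times d$ corner of a Haar unitary of size $N-d$, with density proportional to $\det(1-ZZ^*)^{N-3d}$.

Now drop \eqref{eq:standing} and let $d/N\to\alpha\in(0,1)$. Take for $T_N$ a partial isometry of rank $n=\min(d,N-d)$ with $v_N^*T_N=0$. The two matrices are still traceless, with zero compression. But $\E\|Z_N\|_2^2=n^2/(d(N-d))$ has a positive limit, so c-freeness fails.
\end{example}

\section{Large deviations of random matrices}\label{sec:ldp}

\subsection{One random frame}

We keep the setting of Section \ref{sec:approx}. Fix an exploration, a step $j\ge1$ and a colour $i\ne c_j$, and drop these indices as in Lemma \ref{lem:szego}. In particular $e=e_j$.

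Let $F=F_N\subset\C^N$ have dimension $O(d)$. Let $f$ be uniformly distributed among the $N\times d$ partial isometries with initial projection $p^N$ and range orthogonal to $F$. Let $G$ be an $N\times d$ matrix of independent complex Gaussian entries of variance $1/N$, multiplied on the right by $p^N$. On the space $\mathcal E_N=\{X:X=Xp^N\}$, its density is proportional to $e^{-Nd\|X\|_2^2}$. We may take $f=\mathrm{pol}_F(G)$.

For deterministic matrices $T$ and $Y$, of sizes $N\times N$ and $N\times d$, computing variances gives
\begin{equation}\label{eq:gauss}
\E\|G^*TG-\tr_N(T)p^N\|_2^2\le\frac dN\|T\|^2,\qquad\E\|G^*Y\|_2^2\le\frac dN\|Y\|_2^2 .
\end{equation}
Also $\E\|P_FG\|_2^2\le\dim F/N$. Hence $\|G-f\|_2\to0$ in probability. The variable $\|G-f\|_2$ is independent of $f$, because the unitaries fixing $F$ preserve it and the law of $G$, and act transitively on the values of $f$.

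Write a test element as $k=\sum_la_l\otimes b_l$ with self-adjoint $a_l,b_l$. Let $k_N$ be the self-adjoint operator on $\mathcal E_N$ given by
\[
k_NX=\sum_l\pi_{i,N}(a_l)\,X\,b_l^Np^N.
\]
These operators are uniformly bounded. By \eqref{eq:standing} and the exponential series,
\begin{equation}\label{eq:traces}
\frac{\Tr\,k_N}{Nd}\to\theta(k),\qquad\frac{\Tr\,e^{k_N}}{Nd}\to\theta(e^k).
\end{equation}

\begin{lemma}\label{lem:upper}
For every test element $k$ and every $t>0$, uniformly in $y\in\mathcal E_N$ and in $F$,
\[
\PP\big(\|e^{k_N/2}f-y\|_2^2\le t\big)\le\exp\big(-Nd\,(\theta(k)+\tr(p)-t+o(1))\big).
\]
\end{lemma}

\begin{proof}
Choose $\delta_N\to0$ such that $\|G-f\|_2\le\delta_N$ with probability at least $1/2$. By independence, the probability in the statement is at most
\[
2\,\PP\big(\|G\|_2^2-\|e^{k_N/2}G-y\|_2^2\ge\tr(p)-t-o(1)\big).
\]
A linear change of variables in the Gaussian integral gives
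\[
\E\exp\big(Nd\,(\|G\|_2^2-\|e^{k_N/2}G-y\|_2^2)\big)=e^{-\Tr\,k_N}.
\]
Now apply Markov's inequality and \eqref{eq:traces}.
\end{proof}

For the lower bound, the singular part of $r$ must be supplied by deterministic matrices. Only the absolutely continuous part is produced at random.

\begin{lemma}\label{lem:lower}
Assume that $J<\infty$. Let $X$ be a finite family of bounded vectors consisting of $e_0,\dots,e_{j-1}$ and of vectors in $(1-z)H$, one of which is $(1-z)r$. Suppose that $X^N\fits X$ for $\pi_{i,N}$, with $X^N$ deterministic. Suppose also that $e_0,\dots,e_{j-1}$ are represented by partial isometries with orthogonal ranges of sum $F$. Then $(X^N,f)\fits(X,e)$ on events of exponent at most $J$.
\end{lemma}

\begin{proof}
Write $e=w+zr$, where $w=(e-r)+(1-z)r$. The vector $w=wp$ is bounded and lies in $[\A_iX\Nn]$. The vector $zr$ is orthogonal to this bimodule: it is orthogonal to $[\A_iK_{j-1}]$ because $r$ is, and to $(1-z)H$ because $z$ is a projection. In particular,
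\begin{equation}\label{eq:pyth}
\|w\|^2+\theta(h)=\|e\|^2=\tr(p).
\end{equation}
By Lemma \ref{lem:types}(b), there are $w^N\in\mathcal E_N$ with $(X^N,w^N)\fits(X,w)$.

Fix $\varepsilon>0$, take $k$ as in the second claim of Lemma \ref{lem:szego}, and set
\[
u=w^N+e^{k_N/2}G .
\]
By \eqref{eq:gauss}, $(X^N,w^N,G)\fits(X,w,1\otimes p)$ in probability. The limit is taken in the bimodule $H\oplus L^2(\mathcal R_i)$, with $1\otimes p$ in the second summand. Expanding the exponential, we get $(X^N,u)\fits(X,w+g)$ in probability, where $g=e^{k/2}\in L^2(\mathcal R_i)$ is a bounded vector.

For $a\in\A_i$ and $b\in\Nn$,
\[
\tr\big((g^*ag)b\big)=\theta\big(e^k(a\otimes b)\big),\qquad\tr\big(((zr)^*a(zr))b\big)=\theta\big(h(a\otimes b)\big).
\]
So $g^*ag$ and $(zr)^*a(zr)$ differ by at most $\varepsilon\|a\|$ in $\|\cdot\|_1$. All the other $\Nn$-valued inner products of $(X,w+g)$ and $(X,e)$ coincide.

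The relative entropy of the law of $u$ with respect to the law of $G$ is
\[
Nd\,\|w^N\|_2^2+\Tr\,e^{k_N}-Nd\,\tr_d(p^N)-\Tr\,k_N .
\]
By \eqref{eq:traces} and \eqref{eq:pyth}, it is at most $Nd\,(J+2\varepsilon+o(1))$.

Now let $\varepsilon\to0$ slowly. We obtain random matrices $u$, of relative entropy at most $Nd(J+o(1))$, with $(X^N,u)\fits(X,e)$ in probability. Hence there are sets $B_N\subset\mathcal E_N$ on which this convergence is uniform and such that $\PP(u\in B_N)\to1$. The entropy inequality gives
\[
-\log\PP(G\in B_N)\le\frac{Nd\,(J+o(1))+\log2}{\PP(u\in B_N)}=Nd\,(J+o(1)).
\]
On the event $\{G\in B_N\}$, parts (c) and (a) of Lemma \ref{lem:types} let us replace $G$ by $f=\mathrm{pol}_F(G)$.
\end{proof}

\subsection{Large deviations from conditional freeness}

Let $\mathfrak S_N\subset\mathfrak M$ be the set of values that $\mu_N$ takes as $(U_1,\dots,U_m)$ runs over $G_N^m$. It is the support of the distribution of $\mu_N$.

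\begin{theorem}\label{th:main}
Assume \eqref{eq:standing}, and let $\mu\in\mathfrak M$.
\begin{enumerate}
\item If $\liminf_N\operatorname{dist}(\mu,\mathfrak S_N)=0$, all explorations of $\mu$ have the same cost $I(\mu)\in[0,\infty]$.
\item If $\operatorname{dist}(\mu,\mathfrak S_N)\to0$, then, with $O$ running over the neighbourhoods of $\mu$,
\[
\inf_O\liminf_{N\to\infty}\frac{\log\PP(\mu_N\in O)}{Nd}=\inf_O\limsup_{N\to\infty}\frac{\log\PP(\mu_N\in O)}{Nd}=-I(\mu).
\]
\item If $\mathfrak S_N$ converges to a compact set $\mathfrak S$ in the Hausdorff metric, then $\mu_N$ satisfies a large deviation principle at speed $Nd$. The rate function is good, equal to $I$ on $\mathfrak S$ and to $+\infty$ elsewhere. Its unique zero is the law of the c-free product of the limits of the deterministic maps $\Phi_N|_{\A_i}$.
\end{enumerate}
\end{theorem}

Since $\mathfrak M$ is compact, every subsequence has a further subsequence along which the hypothesis of (3) holds.

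\begin{proof}
Fix an exploration of $\mu$, of cost $C$.

\medskip\noindent\emph{Step 1: exploring the matrices.}
Suppose that we are given maps $\Psi_N$ as in Section \ref{sec:approx}. We construct random partial isometries $e_j^N$ and $f_j^i=U_i^*e_j^N$, for each fixed $j$ and all large $N$. Start from $e_0^N=f_0^i=v_N$. Let $F^i_j$ be the sum of the ranges of $f^i_0,\dots,f^i_j$.

For $j\ge1$, write $c=c_j$ and $e_j=\sum_\alpha a_\alpha e_{l_\alpha}b_\alpha$, with $a_\alpha\in\A_c$ and $l_\alpha<j$. Using the projection $p_j$ in the definition of $\mathrm{pol}$, set
\begin{equation}\label{eq:process}
f_j^c=\mathrm{pol}_{F^c_{j-1}}\Big(\sum_\alpha\pi_{c,N}(a_\alpha)f^c_{l_\alpha}b_\alpha^N\Big),\qquad e_j^N=U_cf_j^c,\qquad f_j^i=U_i^*e_j^N\quad(i\ne c).
\end{equation}
Let $\mathcal G_j$ be the $\sigma$-field generated by the $e_l^N$ and $f_l^i$ with $l\le j$.

Given $\mathcal G_j$, the $U_i$ are independent, and $U_i$ is uniform among the unitaries with $U_if^i_l=e_l^N$ for all $l\le j$. This follows by induction from the invariance of Haar measure. Indeed, $f_j^c$ is $\mathcal G_{j-1}$-measurable, and step $j$ only reveals $U_c$ on the range of $f_j^c$ and then each other $U_i^*$ on the range of $e_j^N$. In particular:

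\begin{quote}
$(*)$ Given $\mathcal G_{j-1}$, the $f_j^i$ with $i\ne c_j$ are independent. Each is uniform among the partial isometries with initial projection $p_j^N$ and range orthogonal to $F^i_{j-1}$.
\end{quote}

\medskip\noindent\emph{Step 2: upper bound.}
We claim that if $\mu_N\to\mu$ on events $E_N$ of exponent at most $\gamma$, then $C\le\gamma$.

Let $(x_l)$ be a dense sequence in the unit ball of $\A$. The possible values of $(\Phi_N(x_1),\dots,\Phi_N(x_L))$ can be split into $(C_0L)^{2Ld^2}$ cells of diameter at most $1/L$ in operator norm, with $C_0$ an absolute constant. Since $d=o(N)$, this number is $e^{o(Nd)}$ if $L\to\infty$ slowly. Shrink $E_N$ to its most likely cell, and let $\Psi_N$ be the value of $\Phi_N$ at one outcome of the new event. The exponent is still at most $\gamma$. The laws of $\Psi_N$ converge to $\mu$, and $v_N\fits v$ for $\rho_N$ on $E_N$.

Run Step 1 with these maps $\Psi_N$. By Lemma \ref{lem:types} and induction, $(e_0^N,\dots,e_j^N)\fits(e_0,\dots,e_j)$ for $\rho_N$ on $E_N$, for every $j$.

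Fix $n$. For each $j\le n$ and $i\ne c_j$, choose a test element $k=k_{ij}$ and a number $t_{ij}>\langle r_{ij},e^kr_{ij}\rangle$. The projection onto $[\A_iK_{j-1}]$ commutes with $k$. So there is a finite sum $y=yp_j$ of vectors $ae_lb$, with $a\in\A_i$ and $l<j$, such that $\|e^{k/2}e_j-y\|^2<t_{ij}$. Let $y^N$ be the corresponding sum of matrices $\pi_{i,N}(a)f^i_lb^Np_j^N$, which is $\mathcal G_{j-1}$-measurable. Approximating the exponential by polynomials, we see that on $E_N$, for large $N$,
\[
\|e^{k_N/2}f_j^i-y^N\|_2^2\le t_{ij}.
\]
Bound the probability of all these inequalities by successive conditioning, using $(*)$ and Lemma \ref{lem:upper}. This yields
\[
\gamma\ge\sum_{j\le n}\sum_{i\ne c_j}\big(\theta_i(k_{ij})+\tr(p_j)-t_{ij}\big).
\]
Optimize with Lemma \ref{lem:szego} and let $n\to\infty$ to get $\gamma\ge C$.

By a diagonal argument, the claim implies that for every $\mu\in\mathfrak M$ and every exploration of it,
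\begin{equation}\label{eq:ub}
\inf_O\limsup_N\frac{\log\PP(\mu_N\in O)}{Nd}\le-C.
\end{equation}

\medskip\noindent\emph{Step 3: lower bound.}
Assume that $C<\infty$ and $\operatorname{dist}(\mu,\mathfrak S_N)\to0$. Choose deterministic $W_i=W_{i,N}\in G_N$ for which the corresponding value of $\mu_N$ tends to $\mu$. Let $\rho_N^W$ and $\Psi_N$ be the corresponding values of $\rho_N$ and $\Phi_N$. Then $v_N\fits v$ for $\rho_N^W$.

Fix $n$, and let $s^i$ be the family of the bounded vectors $(1-z_i)r_{ij}$ with $j\le n$ and $c_j\ne i$. As $H=[\A v\Nn]$, Lemma \ref{lem:types}(b) gives deterministic matrices that approximate $s^i$ jointly with $v$, for $\rho_N^W$. Multiply them on the left by $W_i^*$, which fixes $v_N$. We obtain deterministic $s^{i,N}$ with
\[
(s^{i,N},v_N)\fits(s^i,v)\quad\text{for }\pi_{i,N}.
\]

Run Step 1. We construct by induction on $j\le n$ events $E^j_N\in\mathcal G_j$, of exponent at most $\sum_{l\le j}\sum_{i\ne c_l}J_{il}$, on which
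\begin{equation}\label{eq:induct}
(s^{i,N},f^i_0,\dots,f^i_j)\fits(s^i,e_0,\dots,e_j)\quad\text{for }\pi_{i,N},\quad\text{for every }i.
\end{equation}
For $j=0$ take the whole space. Suppose that $E_N^{j-1}$ has been constructed.

For $i=c_j$, property \eqref{eq:induct} holds on $E^{j-1}_N$ by \eqref{eq:process} and Lemma \ref{lem:types}. For $i\ne c_j$, condition on $\mathcal G_{j-1}$. By $(*)$, Lemma \ref{lem:lower} applies to every choice of outcomes in $E_N^{j-1}$. Apply it to a nearly worst choice. It shows that any finitely many of the limits in \eqref{eq:induct} hold, to any fixed accuracy, with conditional probability at least $e^{-Nd(J_{ij}+o(1))}$, uniformly on $E^{j-1}_N$. By $(*)$ these probabilities multiply over $i$. Letting the accuracy improve slowly defines $E^j_N$.

Finally let $n\to\infty$ slowly. Since $e_j^N=U_if^i_j$, we get events of exponent at most $C$ on which $(e_j^N)_j\fits(e_j)_j$ for each $\rho_N|_{\A_i}$. By Lemma \ref{lem:closing}, $\|\Phi_N(x)-\Psi_N(x)\|_2\to0$ on these events for every $x\in\A$, so $\mu_N\to\mu$ on them. Hence
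\begin{equation}\label{eq:lb}
\inf_O\liminf_N\frac{\log\PP(\mu_N\in O)}{Nd}\ge-C.
\end{equation}
This bound is trivial when $C=\infty$.

\medskip\noindent\emph{Step 4: conclusion.}
The left-hand sides of \eqref{eq:ub} and \eqref{eq:lb} do not depend on the exploration. This proves (2), and it proves (1) after passing to a subsequence.

In (3), each point outside $\mathfrak S$ has a neighbourhood that misses $\mathfrak S_N$ for large $N$. So the two local limits agree at every point of the compact space $\mathfrak M$. The large deviation principle follows from \cite[Theorem 4.1.11]{DZ}. A good rate function has at least one zero, and by Proposition \ref{prop:zero} any zero is c-free. The matrices $\Phi_N(a)$ with $a\in\bigcup_i\A_i$ are deterministic, so all points of $\mathfrak S$ give the same joint law to the elements $\Phi(a)$. This determines the zero.
\end{proof}

\begin{corollary}\label{cor:cfree}
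Assume \eqref{eq:standing}. For every word as in \eqref{eq:cfree} and every $\varepsilon>0$, there is $c>0$ such that for large $N$,
\[
\PP\big(\|\Phi_N(a_1\cdots a_\ell)-\Phi_N(a_1)\cdots\Phi_N(a_\ell)\|_2\ge\varepsilon\big)\le e^{-cNd}.
\]
In particular, this difference tends to $0$ in $\|\cdot\|_2$ almost surely.
\end{corollary}

\begin{proof}
The event says that $\mu_N$ lies in a compact set of laws, none of which is c-free. By Proposition \ref{prop:zero} and \eqref{eq:ub}, each of these laws has a neighbourhood of probability at most $e^{-cNd}$, for some $c>0$ and all large $N$. Take a finite subcover, and then apply the Borel--Cantelli lemma.
\end{proof}

\subsection{The case of a vector state}

For $d=1$, the model of \cite{CG}, the limiting support can be described. Laws are now states $\varphi$ on $\A$. Let $\A_i^+$ be the free product of $\A_i$ with the algebra generated by a projection $q$. Extend $\pi_{i,N}$ by $q\mapsto v_Nv_N^*$, and extend the GNS representation $\rho_\varphi$ by $q\mapsto vv^*$. Let $\mathsf s_n(T)=\inf\{\|T-T'\|:\operatorname{rank}T'<n\}$ be the $n$-th singular value.

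\begin{proposition}\label{prop:vector}
Let $d=1$ and assume \eqref{eq:standing}. Suppose that $\mathsf s_n(\pi_{i,N}(a))$ has a limit $\mathsf s_{i,n}(a)$ for all $i$, $n$ and $a\in\A_i^+$. Then $\mathfrak S_N$ converges to
\[
\mathfrak S=\{\varphi:\ \mathsf s_n(\rho_\varphi(a))\le\mathsf s_{i,n}(a)\text{ for all }i,\ n\text{ and }a\in\A_i^+\}.
\]
Hence the vector state of the Vortex model satisfies the large deviation principle of Theorem \ref{th:main}(3), at speed $N$.
\end{proposition}

\begin{proof}
Singular values pass to the limit in ultraproducts, and they decrease under restriction to subrepresentations. If $\varphi$ is a limit point of states in $\mathfrak S_N$, then $\rho_\varphi$ embeds in an ultraproduct of values of $\rho_N$, with $v$ sent to $(v_N)_N$. So $\varphi\in\mathfrak S$.

For the converse we use a theorem of Hadwin \cite{Ha}. Let $\sigma,\pi$ be unital representations of a separable $C^*$-algebra on separable spaces, with $\operatorname{rank}\sigma(a)\le\operatorname{rank}\pi(a)$ for all $a$. Then there are isometries $T_n$ with $T_n^*\pi(a)T_n\to\sigma(a)$ for all $a$.

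Let $\varphi\in\mathfrak S$, and let $e_0=v,e_1,\dots$ be an orthonormal basis of its GNS space. Apply the theorem to $\sigma=\rho_\varphi|_{\A_i^+}$ and to a separable subrepresentation $\pi$ of an ultraproduct of the $\pi_{i,N}$, chosen with the same singular values. This works for every free ultrafilter. So there are orthonormal families $(f^i_j)_{j\le n_N}$ in $\C^N$, with $n_N$ increasing slowly to exhaust the basis, such that
\[
\langle f^i_j,\pi_{i,N}(a)f^i_l\rangle\to\langle e_j,\rho_\varphi(a)e_l\rangle\qquad(a\in\A_i^+).
\]
Taking $a=q$ gives $|\langle f_0^i,v_N\rangle|\to1$. After a change of phase and a small rotation we may assume that $f_0^i=v_N$. Choose $W_i\in G_N$ with $W_if^i_j=f^1_j$ for all $j\le n_N$. By Lemma \ref{lem:closing}, applied with $\Psi_N=\varphi$, the corresponding points of $\mathfrak S_N$ converge to $\varphi$.
\end{proof}

By the contraction principle, one obtains in particular a large deviation principle for the spectral measure at $v_N$ of every self-adjoint polynomial in the rotated matrices.

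\subsection{Large deviations from cyclic-conditional freeness}

For $\ell\ge2$, let $\W_\ell$ be the direct sum of the spaces $\ker\tau_{i_1}\odot\dots\odot\ker\tau_{i_\ell}$ over all indices with $i_j\ne i_{j+1}$ for every $j$ modulo $\ell$. We view tensors as words in $\A$ and put $\W=\bigoplus_\ell\W_\ell$. By freeness, the form $\langle w,w'\rangle=\tau(w^*w')$ is the tensor product of the forms $\tau_i(a^*a')$, and different patterns of indices are orthogonal. For $w=a_1\cdots a_\ell$, let $w^{(j)}$ be the cyclic rotation of $w$ that starts with $a_j$, and let $\Pi w=\frac1\ell\sum_jw^{(j)}$.

The error in the rule of cyclic-conditional freeness is the random linear functional
\[
\eta_N(a_1\cdots a_\ell)=\frac1d\Tr\big(Y(a_1)\cdots Y(a_\ell)\big)-\tr_d\big(\Phi_N(a_1)\cdots\Phi_N(a_\ell)\big).
\]
Its second term is deterministic. Because $Y(a)$ is centered at finite $N$, we need no expansion of the marginal traces in powers of $1/N$.

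Let $\W'$ be the space of Hermitian linear functionals on $\W$, with the topology of pointwise convergence. For $\eta\in\W'$ set
\[
\|\eta\|_\ell=\sup\{|\eta(x)|:x\in\W_\ell,\ \tau(x^*x)\le1\}\in[0,\infty].
\]

\begin{theorem}\label{th:cyclic}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item $\E\,\eta_N(w)\to0$ for every $w\in\W$.
\item If $d\to\infty$, then $\eta_N$ satisfies a large deviation principle in $\W'$ at speed $d^2$, with good rate function
\[
S(\eta)=\sum_{\ell\ge2}\frac{\|\eta\|_\ell^2}{2\ell}\quad\text{if }\eta\circ\Pi=\eta,\qquad S(\eta)=+\infty\quad\text{otherwise.}
\]
\end{enumerate}
\end{theorem}

For $d=1$, part (1) is \eqref{eq:CG2}. The quadratic form $S$ is dual to the covariance of second order freeness \cite{MSS}. The proof uses integration by parts under tilted measures, as in \cite{Jo}, and the fact that traces are approximate eigenfunctions of the Laplacian, as in \cite{DS}. Corollary \ref{cor:cfree} identifies the terms that come from the fixed subspace.

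\begin{proof}
Fix $x=x^*=\sum_\ell x_\ell\in\W$ and put $F=d\,\eta_N(x)$. For $t\in[0,1]$, let $\PP_t$ be the probability with density proportional to $e^{tdF}$. All estimates below are uniform in $t$.

\medskip\noindent\emph{Step 1: the tilted measures.}
Lemma \ref{lem:conc} gives $\E\,e^{2d|F|}\le e^{Cd^2}$. With a larger $C$, the Cauchy--Schwarz inequality then gives $\PP_t(E)\le e^{Cd^2}\PP(E)^{1/2}$ for every event $E$. Now $d^2=o(Nd)$. So Lemma \ref{lem:conc} and Corollary \ref{cor:cfree} imply the following.
\begin{enumerate}
\item[(a)] $\E_t|\Tr(Y(a_1)\cdots Y(a_\ell))|^2=O(d^2)$ for every nonempty alternating word.
\item[(b)] $\tr_N\rho_N(y)\to\tau(y)$ in $\PP_t$-probability, for all $y\in\A$.
\item[(c)] The difference in Corollary \ref{cor:cfree} tends to $0$ in $\PP_t$-probability.
\end{enumerate}

\medskip\noindent\emph{Step 2: the Laplacian.}
Let $q=v_Nv_N^*$, $P=1-q$ and $n=N-d$. Let $(Z_\alpha)$ be a basis of the Lie algebra of $G_N$, orthonormal for $n\Tr(Z^*Z')$. For all $N\times N$ matrices $T,T'$,
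\[
\sum_\alpha Z_\alpha TZ_\alpha=-\frac{\Tr(PT)}nP,\qquad\sum_\alpha\Tr(Z_\alpha T)\overline{\Tr(Z_\alpha T')}=\frac1n\Tr(PTPT'^*).
\]
Let $\partial_{i\alpha}$ be the derivative along $U_i\mapsto e^{sZ_\alpha}U_i$. It sends $Y(a)$ to $[Z_\alpha,Y(a)]$ if $a\in\A_i$, and it kills the letters of other colours. Put $\Delta=\sum_{i,\alpha}\partial_{i\alpha}^2$ and $\Gamma(g,g')=\sum_{i,\alpha}\partial_{i\alpha}g\,\partial_{i\alpha}g'$.

Take a word $w=a_1\cdots a_\ell\in\W_\ell$. Write $Y_j=Y(a_j)$ and $g=\Tr(Y_1\cdots Y_\ell)$, and let $Y^{(j)}$ be the rotation of this product that starts with $Y_j$. When both derivatives in $\Delta g$ fall on $Y_j$, this letter is replaced by
\[
\sum_\alpha[Z_\alpha,[Z_\alpha,Y_j]]=-2Y_j+qY_j+Y_jq+\frac2n\Tr(PY_j)P .
\]
When they fall on two different letters, those letters have the same colour, so they are not cyclically adjacent. The two matrices $Z_\alpha$ then cut the cyclic word into two nonempty arcs. Altogether,
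\[
\Delta g=-2\ell g+2\sum_{j=1}^\ell\Tr(qY^{(j)})+\frac1n\sum\pm\Tr(PY')\Tr(PY'').
\]
The last sum has a bounded number of terms, in which $Y'$ and $Y''$ are nonempty alternating products of the $Y_j$.

Removing $P$ changes a trace by $O(d)$. So by (a), the last term is $O(d^2/N)=o(d)$ in $L^1(\PP_t)$. Next, $Y_j-\rho_N(a_j)$ is a scalar tending to $0$. So by (c) and the cyclicity of $\tr_d$, each $\Tr(qY^{(j)})$ equals $d\,\tr_d(\Phi_N(a_1)\cdots\Phi_N(a_\ell))+o(d)$ in $L^1(\PP_t)$. Therefore
\begin{equation}\label{eq:laplace}
\E_t\,\Delta g=-2\ell d\,\E_t\,\eta_N(w)+o(d).
\end{equation}
For $t=0$ the left-hand side vanishes. This proves (1).

\medskip\noindent\emph{Step 3: the gradient term.}
We have $\partial_{i\alpha}g=\Tr(Z_\alpha D_i)$, where $D_i=\sum_{j:\,i_j=i}(Y^{(j)}-Y^{(j+1)})$. Let $w'$ be a second word, with colours $i'_l$, trace $g'$ and matrices $D_i'$. By (b), in $L^1(\PP_t)$,
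\[
\Gamma(g,\overline{g'})=\frac1n\sum_i\Tr(PD_iPD_i'^*)\longrightarrow\sum_{j,l:\,i_j=i'_l}\big\langle w'^{(l)}-w'^{(l+1)},\,w^{(j)}-w^{(j+1)}\big\rangle .
\]
The two mixed products vanish, because their words begin with different colours. In the other two products the constraint $i_j=i'_l$ can be dropped, because different patterns are orthogonal. The limit is thus
\[
2\sum_{j,l}\langle w'^{(l)},w^{(j)}\rangle=2\ell^2\langle\Pi w',\Pi w\rangle .
\]
Since $F$ is real, linearity gives $\E_t\Gamma(g,F)\to2\ell^2\langle\Pi x_\ell,\Pi w\rangle$.

\medskip\noindent\emph{Step 4: conclusion.}
Integration by parts on $G_N^m$ gives $\E_t\Delta g=-td\,\E_t\Gamma(g,F)$. Combined with \eqref{eq:laplace}, this yields $\E_t\eta_N(w)\to t\ell\langle\Pi x_\ell,\Pi w\rangle$. Hence
\[
\E_t\,\eta_N(x)\to t\,\sigma^2(x),\qquad\text{where }\ \sigma^2(x)=\sum_\ell\ell\,\|\Pi x_\ell\|^2 .
\]
The left-hand side is the derivative in $t$ of $d^{-2}\log\E\,e^{td^2\eta_N(x)}$. Integrating over $[0,1]$, we find
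\[
\frac1{d^2}\log\E\,e^{d^2\eta_N(x)}\to\frac{\sigma^2(x)}2\qquad\text{for every }x=x^*\in\W.
\]
The limit is finite and smooth on every finite-dimensional subspace. When $d\to\infty$, the G\"artner--Ellis and Dawson--G\"artner theorems \cite[Sections 2.3 and 4.6]{DZ} give a large deviation principle with good rate function
\[
\sup_{x=x^*}\big\{\eta(x)-\sigma^2(x)/2\big\}.
\]
This supremum is infinite unless $\eta$ vanishes on $\ker\Pi$. If it does, we maximize separately over each $\W_\ell$. There $\Pi$ is an orthogonal projection that commutes with the isometric involution $x\mapsto x^*$, so the maximum is $\|\eta\|_\ell^2/(2\ell)$. The supremum is therefore $S(\eta)$.
\end{proof}

\end{document}
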